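\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
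\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\Ssc}{S^\sharp_{\mathrm{sc}}}

\title{On the formal degree conjecture for\\ Brylinski--Deligne covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We state an exact form of the formal degree conjecture for Brylinski--Deligne covers of
$p$-adic reductive groups with anisotropic center. It differs from the linear formula by an
explicit power of $p$, and it involves projective representations of the centralizer of the
parameter. We prove it for regular supercuspidal representations of tame covers. We also prove
it for the representations attached to sufficiently regular characters of elliptic tori, with
no assumption on $p$, on the degree of the cover, or on ramification. The key step is the case
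of a covering torus, which we obtain from Tate duality and the local Euler characteristic formula.
\end{abstract}

\section{Introduction}
Let $G$ be a connected reductive group over a $p$-adic field $F$, and assume that its center is
anisotropic. Hiraga, Ichino and Ikeda \cite{HII} conjectured that a discrete series
representation $\pi$ of $G(F)$ has formal degree
\begin{equation}\label{eq:HII}
 \deg(\pi)=\frac{\dim\rho}{\#S_\phi}\,\lvert\gamma(0,\Ad\circ\phi,\psi)\rvert.
\end{equation}
Here $\phi$ is the $L$-parameter of $\pi$, $S_\phi$ is its centralizer, and $\rho$ is the
irreducible representation of $S_\phi$ which singles out $\pi$ in its packet.
For simple supercuspidal representations of symplectic and quasi-split even orthogonal groups
with $p$ odd, this is due to Oi and Mieda; see \cite{Mi}. The formula is now known for
orthogonal, symplectic and unitary groups \cite{ILM,BP}, and for $G_2$ it is treated in \cite{Ta}.
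For general groups there is the following result, which Ohara \cite{Oh} extended to
non-singular representations.

\begin{thm}[Schwein \cite{Sc}]\label{thm:Schwein}
Formula \eqref{eq:HII} holds for the regular supercuspidal representations of tamely ramified
groups, with the parameters constructed in \cite{Ka}.
\end{thm}

Much less is known for the $n$-fold covers $\tG$ of $G(F)$ defined by Brylinski and Deligne
\cite{BD}, whose $L$-groups were constructed by Weissman \cite{We2}. An exact formula for the
metaplectic double cover of $\Sp_{2r}$ is proved in \cite{ILM}. For general covers, the closest
result we know is that of Dong, Gao and Wang \cite{DGW} on Iwahori-spherical representations.

In this article we find the shape which the formula must take for an arbitrary cover, and prove
it for two large classes of representations. The cover determines a quadratic form $Q$ on the
cocharacter lattice $Y$ of a maximal torus. Let $\Phi$ be the set of roots, let
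$B(y,y')=Q(y+y')-Q(y)-Q(y')$, and put
\begin{gather*}
 Y^\sharp=\{y\in Y\mid B(y,Y)\subset n\Z\},\qquad n_\alpha=\frac{n}{\gcd(n,Q(\alpha^\vee))},\\
 \delta(\tG)=\Bigl\lvert\,[Y:Y^\sharp]\prod_{\alpha\in\Phi}n_\alpha\Bigr\rvert_F^{-1/2}.
\end{gather*}
Thus $\delta(\tG)=1$ if $p\nmid n$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:main-intro}
Let $S$ be an elliptic maximal torus of $G$, and $\theta$ an irreducible genuine representation
of the inverse image $\tS$ of $S(F)$ in $\tG$. Assume one of the following.
\begin{itemize}
 \item[(a)] $\theta$ is sufficiently regular (Section \ref{sec:deep}). No condition is imposed
 on $p$, $n$, or the splitting fields of $G$ and $S$.
 \item[(b)] $p\nmid 2n$, the pair $(S,\theta)$ is tame regular (Section \ref{sec:tame}), and its
 parameter is regular (Section \ref{sec:FDC}).
\end{itemize}
Then the genuine supercuspidal representation $\pi$ and the parameter $\phi$ attached to $\theta$
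satisfy
\[
 \deg(\pi)=\delta(\tG)\cdot\frac{\dim\rho}{\#S_\phi}\,\lvert\gamma(0,\Ad\circ\phi,\psi)\rvert,
\]
where $\rho$ is any irreducible projective representation of $S_\phi$ whose multiplier is the
class $c_S\in H^2(S_\phi,\C^\times)$ defined in Section \ref{sec:tori}.
\end{thm}

Both modifications of \eqref{eq:HII} are needed. For the double cover of $E_8(\Q_2)$ we have
$\delta(\tG)=2^{124}$. For the double cover of $E_8(\Q_3)$ there are parameters with
$S_\phi\cong(\Z/2\Z)^8$ and $\dim\rho=16$ (Example \ref{exa:E8}).

We deduce Theorem \ref{thm:main-intro} from the case without roots.

\begin{thm}[Theorem \ref{thm:tori}]\label{thm:tori-intro}
The formula in Theorem \ref{thm:main-intro} holds for every irreducible genuine representation
of every Brylinski--Deligne cover of an anisotropic torus.
\end{thm}

The group $\tS$ is of Heisenberg type, and $\dim\theta$ is sensitive to the arithmetic of $S$.
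We do not compute it. We show instead that $S(F)$ and $S_\phi$ map onto orthogonal complements in
one Galois cohomology group, whose order is given by Tate's formula. The cohomological study of
covering tori goes back to \cite{De,We1}. The separation of the torus from the roots follows
\cite{Sc}. The construction in case (a) adapts Howe's Kirillov theory \cite{Ho} and Adler's toral
construction \cite{Ad}, and that in case (b) adapts \cite{Yu,Ka}.

We should say what is not proved. We do not obtain the formula for all discrete series, even for
$n=1$. Nor do we construct a local Langlands bijection for $\tG$. We attach to $\theta$ a
parameter modulo the center of the dual group, which is all that the formula involves. This
requires the choice of an $L$-embedding and of a normalizing character, and the theorem holds for
every choice (every tame choice in case (b)).

Section \ref{sec:tori} treats covering tori. In Section \ref{sec:sc} we construct the
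representations and compute their formal degrees. In Section \ref{sec:FDC} we define the
parameters, state the general conjecture, and prove Theorem \ref{thm:main-intro}.

\medbreak
\noindent{\bfseries Notation}\quad
We write $\cO$ for the ring of integers of $F$, $k$ for its residue field, $q=\#k$, and $\Gamma$
for the absolute Galois group. The normalized absolute value of $F$ is extended to $\overline{F}$.
The additive character $\psi$ is trivial on $\cO$ and on no larger fractional ideal.
The Haar measure on a reductive group over $F$ is $\lvert\omega\rvert$, where $\omega$ is an
invariant top form over $\overline{F}$ which comes from a generator on the Chevalley model.
This is the measure of the corrected conjecture \cite{HII}; see \cite[\S1.1]{BP}.

We assume $\mu_n\subset F$ and fix an embedding $\mu_n\subset\C^\times$. The extension
$1\to\mu_n\to\tG\to G(F)\to1$ is obtained from a central extension of $G$ by $\mathbf{K}_2$
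through the Hilbert symbol, which we normalize as a cup product. It splits over an open subgroup.
Representations are smooth and complex. They are called genuine if $\mu_n$ acts through the fixed
embedding. Formal degrees are defined by integrating over $G(F)$.

\section{Genuine representations of covering tori}\label{sec:tori}
Let $S$ be an anisotropic torus with a Brylinski--Deligne cover $\tS$. Let $S^\sharp$ be the torus
with cocharacter lattice $Y^\sharp$, let $\iota\colon S^\sharp\to S$ be the natural isogeny, and
let $M$ be its kernel. Put $d=[Y:Y^\sharp]=\#M(\overline{F})$ and
\[
 \cS=(\widehat{S^\sharp})^\Gamma.
\]
By Tate--Nakayama duality, the finite group $\cS$ is the character group of $H^1(F,S^\sharp)$.

Since $nY\subset Y^\sharp$, the $n$-th power map of $S$ factors through $\iota$. This gives a
surjection $S[n]=Y\otimes\mu_n\to M$, which identifies $M$ with $(Y/Y^\sharp)\otimes\mu_n$.
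The form $B$ induces a perfect symmetric pairing $M\times M\to\mu_n^{\otimes2}$. By Tate duality,
the cup product
\[
 \langle\ ,\ \rangle\colon H^1(F,M)\times H^1(F,M)\to H^2(F,\mu_n^{\otimes2})=\mu_n\subset\C^\times
\]
is perfect and skew-symmetric. Let $\partial\colon S(F)\to H^1(F,M)$ be the connecting map, and
$C$ its image. Dualizing $H^1(F,M)\to H^1(F,S^\sharp)$, whose kernel is $C$, we get a homomorphism
\[
 b\colon\cS\to H^1(F,M)
\]
with image $C^\perp$. We put $R=C\cap C^\perp$.

The following description of the commutator is essentially known (compare \cite{De,We1}).
We include a proof which applies to all tori.

\begin{lem}\label{lem:comm}
The commutator of lifts of $s,t\in S(F)$ to $\tS$ is $\langle\partial s,\partial t\rangle$.
In particular, the inverse image of $\iota(S^\sharp(F))$ is central in $\tS$, and every
irreducible genuine representation of $\tS$ has dimension $[C:R]^{1/2}$.
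\end{lem}

\begin{proof}
The commutator of the extension by $\mathbf{K}_2$ is a section of $\mathbf{K}_2$ over $S\times S$.
Its Galois symbol is a class $\beta_1\in\Br(S\times S)[n]\otimes\mu_n$, whose value at $(s,t)$ is
the commutator in $\tS$. Let $z\in H^1(S,Y\otimes\mu_n)$ be the class of the $n$-th power map.
Let $\beta_2$ be the image of $B(\mathrm{pr}_1^*z\cup\mathrm{pr}_2^*z)$ in the same group as
$\beta_1$. Its value at $(s,t)$ is $\langle\partial s,\partial t\rangle$.

Choose a basis $(y_i)$ of $Y$, and let $s_i$, $t_j$ be the resulting coordinates over
$\overline{F}$. There both classes become the sum of symbols $\sum_{i,j}B(y_i,y_j)(s_i,t_j)$.
For $\beta_1$ this is \cite[Corollary 3.14]{BD}. A split torus has trivial Picard group, so the
kernel of $\Br(S\times S)\to\Br((S\times S)_{\overline{F}})$ is
\[
 H^2\bigl(F,\overline{F}^\times\oplus X^*(S)\oplus X^*(S)\bigr).
\]
A class in this group is determined by its restrictions to $S\times1$ and $1\times S$. Both
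$\beta_1$ and $\beta_2$ vanish on these, so $\beta_1=\beta_2$.

It follows that $\tS$ modulo its center is $C/R$. The last assertion is then the
Stone--von Neumann theorem.
\end{proof}

Since $M$ is isomorphic to its Cartier dual, Tate's Euler characteristic formula reads
\begin{equation}\label{eq:Euler}
 \#C\cdot\#C^\perp=\#H^1(F,M)=(\#M(F))^2\,\lvert d\rvert^{-1}.
\end{equation}

The group $V=C^\perp/R$ inherits a perfect skew-symmetric pairing. We make it alternating by a
device of Poonen and Stoll \cite{PS}. Define a homomorphism $\lambda\colon V\to\Z/2\Z$ by
$\langle v,v\rangle=(-1)^{\lambda(v)}$. It vanishes if $n$ is odd.

\begin{lem}\label{lem:alt}
The pairing $(v,w)\mapsto(-1)^{\lambda(v)\lambda(w)}\langle v,w\rangle$ on $V$ is alternating and
perfect.
\end{lem}

\begin{proof}
We first check that $\#V$ is a square. By \eqref{eq:Euler} and Lemma \ref{lem:comm}, it suffices to
see that $\lvert d\rvert^{-1}=d_p^{[F:\Q_p]}$ is a square, where $d_p$ is the $p$-part of $d$.
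If $p\nmid n$, then $d_p=1$. If $p$ is odd and divides $n$, or if $p=2$ and $4\mid n$, then
$[F:\Q_p]$ is even because $\mu_n\subset F$. If $p=2$ and $n\equiv2\pmod4$, then the $2$-part of
$Y/Y^\sharp$ is an $\mathbb{F}_2$-vector space on which $B$ is perfect and alternating, so $d_p$ is
a square.

Let $v_0\in V$ be the element with $\langle v,v_0\rangle=\langle v,v\rangle$ for all $v$. Then
$2v_0=0$. If $\lambda(v_0)=1$, then $V$ is the orthogonal sum of $\{0,v_0\}$ and $\ker\lambda$.
The pairing on $\ker\lambda$ is then perfect and alternating, so $\#V$ is twice a square, which is
impossible. Hence $\lambda(v_0)=0$, and $w\mapsto w+\lambda(w)v_0$ is an automorphism of $V$.
The new pairing equals $\langle v,w+\lambda(w)v_0\rangle$, so it is perfect. It is alternating by
the definition of $\lambda$.
\end{proof}

Pull this pairing back along the surjection $\cS\to V$, and let $c_S\in H^2(\cS,\C^\times)$ be the
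unique class having it as commutator. The irreducible projective representations of $\cS$ with
multiplier $c_S$ have dimension $[C^\perp:R]^{1/2}$. We write $\gamma_S$ for the value
$\gamma(0,X^*(S)\otimes\C,\psi)$.

\begin{thm}\label{thm:tori}
Let $\theta$ be an irreducible genuine representation of $\tS$, and $\rho$ an irreducible
projective representation of $\cS$ with multiplier $c_S$. Then
\[
 \frac{\dim\theta}{\vol S(F)}=\lvert d\rvert^{-1/2}\,\frac{\dim\rho}{\#\cS}\,\lvert\gamma_S\rvert.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:comm} and \eqref{eq:Euler},
\[
 \frac{\dim\theta}{\dim\rho}=\Bigl(\frac{\#C}{\#C^\perp}\Bigr)^{1/2}
 =\frac{\#C}{\#M(F)}\,\lvert d\rvert^{1/2}.
\]
The map $S^\sharp(F)\to S(F)$ has kernel $M(F)$ and cokernel $C$. It pulls the top form of $S$ back
to $\pm d$ times that of $S^\sharp$. Therefore
\[
 \vol S(F)=\frac{\#C}{\#M(F)}\,\lvert d\rvert\,\vol S^\sharp(F).
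\]
Finally, \eqref{eq:HII} is known for linear tori (\cite[\S3]{HII} and its correction; see also
\cite{GG}). Since $S^\sharp$ is isogenous to $S$, it gives
$(\vol S^\sharp(F))^{-1}=\lvert\gamma_S\rvert/\#\cS$. The three equalities prove the theorem.
\end{proof}

\begin{rem}
The projective representations above also come in the right number. The irreducible genuine
representations of $\tS$ lying over a given genuine character of the inverse image of
$\iota(S^\sharp(F))$ form a torsor under the character group of $R$. So do the irreducible
projective representations of $\cS$, for a cocycle in the class $c_S$, lying over a given
projective character of $\ker b$.
\end{rem}

\section{Supercuspidal representations attached to elliptic tori}\label{sec:sc}
From now on $S$ is an elliptic maximal torus of $G$, so it is anisotropic. We identify $\Phi$ with
its set of roots, and put $H_\alpha=d\alpha^\vee(1)$.

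We use the usual criterion for compact induction. Let $\widetilde{J}$ be the inverse image of a
compact open subgroup $J$ of $G(F)$. If an irreducible genuine representation $\Lambda$ of
$\widetilde{J}$ is intertwined only by $\widetilde{J}$, then
$\cInd_{\widetilde{J}}^{\tG}\Lambda$ is irreducible and supercuspidal, of formal degree
$\dim\Lambda/\vol J$. See \cite[11.4]{BH}. Apart from unimodularity, the proof there needs only
the admissibility of irreducible representations, which holds for covers \cite{KS}.

\subsection{Sufficiently regular characters}\label{sec:deep}
Let $\fg=\fs\oplus\fm$ be the Lie algebra of $G(F)$, where $\fs$ is the Lie algebra of $S(F)$ and
$\fm$ is the rational part of the sum of the root spaces. We extend linear forms on $\fs$ or $\fm$
by zero. For a lattice $\mathfrak{a}$ in one of these spaces, $\mathfrak{a}^*$ denotes the lattice
of linear forms mapping it into $\cO$.

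Fix an embedding $G\subset\GL_N$. If the eigenvalues of $A\in\fg$ have absolute value less than
$\lvert pn\rvert$, let $e(A)\in\tG$ be the $n$-th power of any lift of $\exp(A/n)$. This is a lift
of $\exp A$, and
\begin{equation}\label{eq:equiv}
 g\,e(A)\,g^{-1}=e(\Ad(g)A)\qquad(g\in\tG).
\end{equation}
Fix a lattice $\fg_0$ so small that the Campbell--Hausdorff formula holds on it, and that the cover
splits over an open subgroup containing $\exp(n^{-1}\fg_0)$. On $\exp\fg_0$, the map
$\exp A\mapsto e(A)$ agrees with any such splitting, so it is multiplicative.

Let $E/F$ be a finite Galois extension splitting $S$. A Galois-fixed point in the apartment of $S$
over $E$ defines a Galois-invariant Moy--Prasad norm on $\fg\otimes E$. The root space
decomposition is orthogonal for this norm, and $\lVert[A,A']\rVert\le\lVert A\rVert\lVert A'\rVert$.
Root vectors with $[E_\alpha,E_{-\alpha}]=H_\alpha$ satisfy
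$\lVert E_\alpha\rVert\lVert E_{-\alpha}\rVert=1$.

For a linear form $\xi$ on $\fs$ with $\xi(H_\alpha)\ne0$ for all $\alpha$, put
\[
 a_\alpha=\lvert\xi(H_\alpha)\rvert,\qquad a=\min_\alpha a_\alpha,\qquad
 \lVert A\rVert_\xi=\max_\alpha a_\alpha^{1/2}\lVert A_\alpha\rVert\quad(A\in\fm\otimes E).
\]
This norm is invariant under the Galois group and under the compact group $S(F)$. Comparing root
lengths, we see that $a_{\alpha+\beta}\le\lvert6\rvert^{-1}\max(a_\alpha,a_\beta)$. Hence, for
$A,A'\in\fm$ and $H\in\fs$,
\begin{equation}\label{eq:est}
\begin{aligned}
 \lvert\xi([A,A'])\rvert&\le\lVert A\rVert_\xi\lVert A'\rVert_\xi,&
 \lVert[A,A']_\fm\rVert_\xi&\le(\lvert6\rvert a)^{-1/2}\lVert A\rVert_\xi\lVert A'\rVert_\xi,\\
 \lVert[H,A]\rVert_\xi&\le\lVert H\rVert\lVert A\rVert_\xi,&
 \lVert[A,A']_\fs\rVert&\le a^{-1}\lVert A\rVert_\xi\lVert A'\rVert_\xi.
\end{aligned}
\end{equation}
The form $\xi([\ ,\ ])$ on $\fm$ is symplectic. We define $S(F)$-stable lattices
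\[
 L=\{A\in\fm\mid\lVert A\rVert_\xi\le\lvert2\rvert\}\ \subset\
 L'=\{A\in\fm\mid\xi([A,L])\subset\cO\}.
\]

\begin{lem}\label{lem:lattice}
There is a lattice $\fs_0\subset\fs\cap\fg_0$, independent of $\xi$, with the following property.
If $a$ is large enough, then $\fl=\fs_0\oplus L$ and $\fj=\fs_0\oplus L'$ satisfy
\[
 \fj\subset\fg_0,\qquad[\fj,\fj]\subset p^2\fl,\qquad\xi([\fj,\fl])\subset\cO.
\]
\end{lem}

\begin{proof}
Choose a basis $(u_i)$ of $E/F$ in $2\cO_E$, and let $(u_i^*)$ be the dual basis for the trace form.
Any $A'\in\fm\otimes E$ with $\lVert A'\rVert_\xi\le1$ equals $\sum_iu_i^*\Tr_{E/F}(u_iA')$, and the
traces lie in $L$. So $\lvert\xi([A,A'])\rvert\le\max_i\lvert u_i^*\rvert$ for $A\in L'$. Letting
$A'$ run through the root lines, we find that $\lVert A\rVert_\xi\le c_1$ on $L'$, where $c_1$
depends only on $E/F$.

Take for $\fs_0$ a ball contained in $\fg_0$, of radius at most $\lvert2p^2\rvert/c_1$. Then
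$[\fs_0,L']\subset p^2L$. For large $a$, \eqref{eq:est} gives $[L',L']\subset p^2\fl$, and the
bound $\lVert A\rVert\le a^{-1/2}c_1$ gives $L'\subset\fg_0$. The last inclusion follows from the
definition of $L'$, since $\xi$ vanishes on $[\fs,\fg]$.
\end{proof}

\begin{lem}\label{lem:Weyl}
Let $\Omega$ be a bounded set of linear forms on $\fs\otimes E$. If $a$ is large enough, no element
$w\ne1$ of the absolute Weyl group satisfies $w\xi-\xi\in\Omega$.
\end{lem}

\begin{proof}
Otherwise the average $\xi'$ of $\xi$ over the group generated by $w$ lies within a bounded distance
of $\xi$. It is fixed by $w\ne1$, so $\xi'(H_\alpha)=0$ for some $\alpha$. This bounds $a_\alpha$.
\end{proof}

Let $\theta$ be an irreducible genuine representation of $\tS$. By \eqref{eq:equiv}, $e(\fs_0)$ is
central in $\tS$. Hence there is a linear form $\xi$ on $\fs$, unique modulo $\fs_0^*$, such that
\begin{equation}\label{eq:xi}
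 \theta(e(H))=\psi(\xi(H))\qquad(H\in\fs_0).
\end{equation}
We call $\theta$ \emph{sufficiently regular} if all the numbers $a_\alpha$ exceed a constant
independent of $\theta$. The constant will be enlarged finitely many times below. Thus we exclude
only the forms $\xi$ lying within a bounded distance of a root hyperplane.

Assume that $\theta$ is sufficiently regular. The term of degree $i$ in the Campbell--Hausdorff
series is $p^{-(i-1)}$ times a $p$-integral combination of brackets of length $i$. By Lemma
\ref{lem:lattice}, for $i\ge3$ its values on $\fj$ lie in $p^{i-3}[\fj,\fl]$. So $J_0=\exp\fj$ is a
group, and for $A,A'\in\fj$ we have
\begin{equation}\label{eq:CH}
 \exp A\cdot\exp A'=\exp(A+A'+Z),\qquad Z\in2\fl,\qquad
 \xi(Z)\equiv\tfrac12\xi([A,A'])\bmod\cO.
\end{equation}

Let $\cH$ be the smooth Heisenberg representation attached to $\fm$ and $\psi$. It carries
operators $h(A)$, for $A\in\fm$, with
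\[
 h(A)h(A')=\psi\bigl(\tfrac12\xi([A,A'])\bigr)h(A+A').
\]
Since $\xi([L,L])\subset2\cO$, the restriction of $h$ to $L$ is a representation. The space
$\cH^L$ has dimension $[L':L]^{1/2}$ and is irreducible under $h(L')$. On it, $h(A)$ depends only
on the class of $A\in L'$ modulo $2L$. By \eqref{eq:CH},
\[
 \eta(\exp(H+A))=\psi(\xi(H))\,h(A)\qquad(H\in\fs_0,\ A\in L')
\]
defines an irreducible representation of $J_0$ on $\cH^L$.

The group $S(F)$ maps to $\Sp(\fm)$, so it acts projectively on $\cH^L$ by the Weil representation.
Commuting elements of $\Sp(\fm)$ have commuting lifts to the metaplectic group
\cite[Chapitre 2, II.5]{MVW}. The subgroup $S_0=\exp\fs_0$ acts trivially on $L'/2L$, and hence by
scalars on $\cH^L$. A projective representation of a finite abelian group by commuting operators
is linearizable. We may therefore choose a representation $\omega$ of $S(F)/S_0$ on $\cH^L$ with
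$\omega(s)\eta(g)\omega(s)^{-1}=\eta(sgs^{-1})$.

Put $J=S(F)J_0$. Since $S(F)\cap J_0=S_0$, the formula
\[
 \Lambda(s\,e(A))=\theta(s)\otimes\omega(s)\eta(\exp A)\qquad(s\in\tS,\ A\in\fj)
\]
defines a genuine representation of $\widetilde{J}$. It is irreducible because $\eta$ and $\theta$
are. We put $\pi_\theta=\cInd_{\widetilde{J}}^{\tG}\Lambda$. What follows holds for every choice of
$\xi$ and $\omega$.

\begin{prop}\label{prop:deep}
The representation $\pi_\theta$ is irreducible and supercuspidal, and
\[
 \deg(\pi_\theta)=\frac{\dim\theta}{\vol S(F)}\prod_{\alpha\in\Phi}a_\alpha^{1/2}.
\]
\end{prop}

\begin{proof}
We first show that every $\xi'\in\xi+\fl^*$ is $J_0$-conjugate to an element of $\xi+\fs_0^*$.
We have $\fl^*=\fs_0^*\oplus L^*$, $\ad^*(L')\xi=L^*$ and $\ad^*(\fj)\fl^*\subset p^2\fl^*$.
Suppose that $\xi'=\xi+\zeta+\zeta'$ with $\zeta\in\fs_0^*$ and $\zeta'\in p^mL^*$, where $m\ge0$.
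Choose $A\in p^mL'$ with $\ad^*(A)\xi=-\zeta'$. Then
\[
 \Ad^*(\exp A)\xi'-\xi-\zeta=\ad^*(A)(\zeta+\zeta')+\sum_{i\ge2}\frac{\ad^*(A)^i\xi'}{i!}
 \in p^{m+1}\fl^*.
\]
Iterating and passing to the limit proves the claim.

Now let a lift of $g\in G(F)$ intertwine $\Lambda$. For $A\in\fl$, the operator $\Lambda(e(A))$ is
the scalar $\psi(\xi(A))$. By \eqref{eq:equiv},
\[
 \xi-\Ad^*(g)\xi\in(\fl\cap\Ad(g)\fl)^*=\fl^*+\Ad^*(g)\fl^*.
\]
So $g$ carries an element of $\xi+\fl^*$ to another one. After multiplying $g$ on both sides by
elements of $J_0$, we may assume that both lie in $\xi+\fs_0^*$. For large $a$ they are regular, so
$g$ normalizes $S$. Lemma \ref{lem:Weyl} then shows that $g\in S(F)$. Thus $\Lambda$ is intertwined
only by $\widetilde{J}$.

It remains to compute $\dim\Lambda/\vol J$. The exponential map preserves volumes on $\fj$ and on
$\fs_0$. Hence $\vol J=\vol S(F)\cdot\vol L'$, where the measure on $\fm$ is given by a Chevalley
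basis. In such a basis, the Pfaffian of $\xi([\ ,\ ])$ is $\pm\prod_{\alpha>0}\xi(H_\alpha)$. So the
self-dual measure on $\fm$ is $\prod_{\alpha\in\Phi}a_\alpha^{1/2}$ times this measure. The
self-dual volume of $L'$ is $[L':L]^{1/2}=\dim\eta$, and the formula follows.
\end{proof}

\subsection{Tame regular pairs}\label{sec:tame}
Assume that $p\nmid2n$ and that $G$ splits over a tamely ramified extension. Every pro-$p$ subgroup
of $G(F)$ then lifts uniquely to $\tG$, and we identify it with its lift. Consider the following
data.
\begin{itemize}
 \item A generic cuspidal datum of Yu \cite{Yu}, with its depth zero representation omitted. It
 consists of twisted Levi subgroups $G^0\subset\dots\subset G^m=G$, a vertex $x$ in the building of
 $G^0$, and characters $\varphi_i$ of $G^i(F)$ of depth $r_i$. As in \cite[\S3.6]{Ka}, we take
 $\varphi_i$ to be trivial on the image of the simply connected cover of the derived group.
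 \item A maximally unramified elliptic maximal torus $S\subset G^0$ with vertex $x$.
 \item An irreducible genuine representation $\theta_0$ of $\tS$, trivial on $S(F)_{0+}$.
\end{itemize}
Put $\theta=\theta_0\otimes\prod_i\varphi_i\vert_{S(F)}$. Put $r_\alpha=0$ if $\alpha$ is a root of
$G^0$, and $r_\alpha=r_i$ if $\alpha$ is a root of $G^{i+1}$ but not of $G^i$. In this setting we
define $a_\alpha=q^{1+r_\alpha}$.

Let $K^0$ be the stabilizer of $x$ in $G^0(F)$, let $P=G^0(F)_{x,0}$ and $P^+=G^0(F)_{x,0+}$, and
write $P/P^+=\mathsf{G}(k)$. We have $S(F)\cap P=S(F)_0$, and $S(F)_0/S(F)_{0+}=\mathsf{S}(k)$ for
an anisotropic maximal torus $\mathsf{S}$ of $\mathsf{G}$ \cite[\S3.1, \S3.4]{Ka}.
By \cite[12.11]{BD}, there is a canonical central extension $\widetilde{\mathsf{G}}$ of $\mathsf{G}$
by $\mathbb{G}_m$ such that $\widetilde{P}/P^+=\widetilde{\mathsf{G}}(k)/(k^\times)^n$.

The group $S(F)$ acts on $\widetilde{\mathsf{G}}$ by transport of structure. Its action on the
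inverse image $\widetilde{\mathsf{S}}$ of $\mathsf{S}$ is trivial, because $\mathsf{S}$ has no
non-trivial $k$-rational character. This has two consequences. First, $\widetilde{\mathsf{S}}(k)$
acts on $\theta_0$ by a character $\vartheta$. Second, $S(F)$ acts on $\widetilde{\mathsf{G}}$
through the adjoint torus $\mathsf{S}_{\mathrm{ad}}(k)$.

Suppose that $\vartheta$ is in general position. Then the Deligne--Lusztig representation
$\tau_0=\pm R_{\widetilde{\mathsf{S}}}(\vartheta)$ is irreducible and cuspidal \cite{DL}. Choose a
regular embedding of $\widetilde{\mathsf{G}}$ into a group $\mathsf{G}'$ with connected center, and
extend $\vartheta$ to a character $\vartheta'$ of the corresponding torus $\mathsf{S}'(k)$. Then
$\tau'=\pm R_{\mathsf{S}'}(\vartheta')$ extends $\tau_0$. The map
$t\mapsto\vartheta'(t)^{-1}\tau'(t)$ on $\mathsf{S}'(k)$ is trivial on the center. It thus defines a
representation $\omega$ of $\mathsf{S}_{\mathrm{ad}}(k)$, and hence of $S(F)$. The formula
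\[
 \tau_1(sg)=\theta_0(s)\otimes\omega(s)\tau_0(g)\qquad(s\in\tS,\ g\in\widetilde{P})
\]
defines a representation of $\tS\widetilde{P}$. Let $\tau$ be its induction to $\widetilde{K}^0$.

We call $(S,\theta)$ \emph{tame regular} if it arises from such data, with $\vartheta$ in general
position and $\tau$ irreducible. For $n=1$, the last two conditions hold for the regular characters
of \cite[\S3.4]{Ka}.

Yu's construction provides a compact open subgroup $K=K^0K^+$, where $K^+$ is a normal pro-$p$
subgroup with $K^0\cap K^+=P^+$, and a representation $\kappa$ of $K$. We inflate $\tau$ to
$\widetilde{K}$ and put $\pi_\theta=\cInd_{\widetilde{K}}^{\tG}(\tau\otimes\kappa)$.

\begin{prop}\label{prop:tame}
For a tame regular pair, the conclusions of Proposition \ref{prop:deep} hold.
\end{prop}

\begin{proof}
For linear groups, it is shown in \cite[Theorem 3.1]{Fi} that $\tau\otimes\kappa$ is intertwined only
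by $K$. That proof has two steps. The first uses the character by which $\kappa$ acts on a pro-$p$
subgroup to reduce to an element $g\in G^0(F)$. The second restricts an intertwining operator to
pro-$p$ subgroups. If $gx\ne x$, it produces a non-zero vector of $\tau$ fixed by the unipotent
radical of a proper parabolic subgroup of $\mathsf{G}(k)$, contrary to cuspidality. Lifts of pro-$p$
subgroups to $\tG$ are unique, so they are compatible with conjugation and intersection. The proof
therefore applies to $\tG$ unchanged.

The volume computation of Schwein \cite[Theorem A]{Sc} says that
\[
 \frac{\dim\kappa}{\vol K}
 =\frac{q^{(\dim G+\dim\mathsf{G}+\sum_\alpha r_\alpha)/2}}{[K^0:P^+]}.
\]
Applied to $S$ itself, it gives
$(\vol S(F))^{-1}=q^{(\dim S+\dim\mathsf{S})/2}/[S(F):S(F)_{0+}]$. On the other hand,
\begin{align*}
 \dim\tau&=[K^0:S(F)P]\cdot\dim\theta\cdot[\mathsf{G}(k):\mathsf{S}(k)]\,
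 q^{-(\dim\mathsf{G}-\dim\mathsf{S})/2},\\
 [K^0:P^+]&=[K^0:S(F)P]\cdot[S(F):S(F)_{0+}]\cdot[\mathsf{G}(k):\mathsf{S}(k)].
\end{align*}
Since $\dim G-\dim S=\#\Phi$, we obtain
\[
 \deg(\pi_\theta)=\frac{\dim\tau\cdot\dim\kappa}{\vol K}
 =\frac{\dim\theta}{\vol S(F)}\,q^{\sum_\alpha(1+r_\alpha)/2}.\qedhere
\]
\end{proof}

\section{The formal degree conjecture for covering groups}\label{sec:FDC}
The dual group $\tG^\vee$ is the complex reductive group whose maximal torus $T^\vee$ has character
lattice $Y^\sharp$, and whose roots are the elements $n_\alpha\alpha^\vee$. Weissman's $L$-group
${}^L\tG$ is an extension of $\Gamma$ by $\tG^\vee$, pushed out from an extension by the center of
$\tG^\vee$ \cite{We2}. Its quotient by this center is $\tG^\vee_{\mathrm{ad}}\rtimes\Gamma$. The
conjugation action of ${}^L\tG$ on $\tG^\vee$ factors through the quotient. Hence, for a parameter
$\phi$, both $\Ad\circ\phi$ and the centralizer $S_\phi\subset\tG^\vee$ depend only on $\phi$ modulo
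the center. Assuming a local Langlands correspondence for $\tG$, we propose the following.

\begin{conj}\label{conj:cover}
Let $\pi$ be a genuine discrete series representation of $\tG$ with parameter $\phi$. Then $\pi$ is
indexed by an irreducible projective representation $\rho$ of $S_\phi$, and
\[
 \deg(\pi)=\delta(\tG)\cdot\frac{\dim\rho}{\#S_\phi}\,\lvert\gamma(0,\Ad\circ\phi,\psi)\rvert.
\]
\end{conj}

We now define the parameter of $\pi_\theta$ modulo the center. Let $\Ssc$ be the torus whose
cocharacter lattice is spanned by the $n_\alpha\alpha^\vee$. Its dual torus is
$T^\vee_{\mathrm{ad}}$. The map $\Ssc\to S$, which we also denote by $\iota$, factors through
$S^\sharp$. By Lemma \ref{lem:comm}, the pull-back of $\tS$ to $\Ssc(F)$ is abelian, and acts on
$\theta$ by a character. We fix:
\begin{itemize}
 \item a genuine character $\nu$ of this pull-back;
 \item an $L$-embedding $j\colon{}^L\Ssc\to\tG^\vee_{\mathrm{ad}}\rtimes W_F$, attached by
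 \cite[2.6]{LS} to $\chi$-data of finite order.
\end{itemize}
In Section \ref{sec:deep}, the constant defining sufficient regularity may depend on $\nu$ and $j$.
In Section \ref{sec:tame}, we take $\nu$ and the $\chi$-data to be tamely ramified. Dividing the
character given by $\theta$ by $\nu$, we obtain a character $\chi$ of $\Ssc(F)$. Let $\phi_\theta$
be the composite of its Langlands parameter with $j$, extended trivially to $\SL_2(\C)$.

Let $F_\alpha$ be the field of definition of $\alpha$. The root space decomposition gives
\begin{equation}\label{eq:Ad}
 \Ad\circ\phi_\theta\cong(X^*(S)\otimes\C)\oplus
 \bigoplus_{\alpha\in\Phi/\Gamma}\Ind_{W_{F_\alpha}}^{W_F}\chi_\alpha.
\end{equation}
By the functoriality of the correspondence for tori, $\chi_\alpha$ is the character of
$F_\alpha^\times$ given by
\[
 \chi_\alpha=\mu_\alpha\cdot\bigl(\chi\circ N_{F_\alpha/F}\circ(n_\alpha\alpha^\vee)\bigr),
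\]
where $\mu_\alpha$ has finite order and depends only on $j$. Following \cite{Ka}, we call
$\phi_\theta$ \emph{regular} if every $\chi_\alpha$ is ramified and $S_{\phi_\theta}\subset T^\vee$.
In that case $S_{\phi_\theta}$ is the group $\cS$ of Section \ref{sec:tori}.

\begin{thm}\label{thm:main}
Assume either that $\theta$ is sufficiently regular, or that $(S,\theta)$ is tame regular and
$\phi_\theta$ is regular. Then $S_{\phi_\theta}=\cS$, and the formula in Conjecture \ref{conj:cover}
holds for $\pi_\theta$, $\phi_\theta$, and every irreducible projective representation $\rho$ of
$\cS$ with multiplier $c_S$.
\end{thm}

We write $\Ar$ for the Artin conductor.

\begin{lem}\label{lem:conductor}
In both cases $\phi_\theta$ is regular, and for every $\alpha\in\Phi$ we have
\[
 q^{\Ar(\Ind\chi_\alpha)}=\bigl(\lvert n_\alpha\rvert a_\alpha\bigr)^{[F_\alpha:F]}.
\]
\end{lem}

\begin{proof}
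Assume first that $\theta$ is sufficiently regular. By \eqref{eq:xi}, we have
$\chi(\exp H)=\psi(\xi(\iota H))$ for $H$ in a neighborhood of $0$ which is independent of $\theta$.
Put $z=n_\alpha\xi(H_\alpha)\in F_\alpha$. Then
\[
 \chi_\alpha(\exp u)=\psi\bigl(\Tr_{F_\alpha/F}(zu)\bigr)
\]
for $u$ in a neighborhood of $0$ in $F_\alpha$, again independent of $\theta$. Let $v$ be the
normalized valuation of $F_\alpha$. Let $f$ be the residue degree of $F_\alpha/F$, and $t$ the
exponent of its different. For large $a$, the character $\chi_\alpha$ is ramified with conductor
exponent $-v(z)-t$. Therefore
\[
 \Ar(\Ind\chi_\alpha)=f\cdot(\Ar(\chi_\alpha)+t)=-f\,v(z),
\]
and $q^{-fv(z)}=\lvert z\rvert^{[F_\alpha:F]}$, as required.

Enlarge $E$ so that $W_E$ acts trivially on $\tG^\vee$ through $j$. Then $\phi_\theta(W_E)$ acts
through a subgroup $D$ of $T^\vee_{\mathrm{ad}}$. The homomorphism $W_E\to D$ corresponds to
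$\chi\circ N_{E/F}$, which is given by $\psi\circ\Tr_{E/F}\circ\,\xi\circ\iota$ on a fixed
neighborhood of $0$ in the Lie algebra. For large $a$, no root is trivial on $D$. So the centralizer
of $D$ in $\tG^\vee$ has identity component $T^\vee$, and normalizes it. If a Weyl group element $w$
fixes $D$ pointwise, then it fixes $\chi\circ N_{E/F}$. Since $w\xi-\xi$ vanishes on the center of
$\fg$, it then lies in a bounded set independent of $\theta$. Lemma \ref{lem:Weyl} gives $w=1$.
Hence $S_{\phi_\theta}\subset T^\vee$.

Assume next that $(S,\theta)$ is tame regular. Then $F_\alpha/F$ is tamely ramified, $n_\alpha$ is
prime to $p$, and $\nu$ and $\mu_\alpha$ are tame. Let $\alpha$ be a root of $G^{i+1}$ but not of
$G^i$, and consider the pull-backs of the $\varphi_l$ along $N_{F_\alpha/F}\circ\alpha^\vee$. They are
trivial for $l>i$, and of depth less than $r_i$ for $l<i$. For $l=i$ the depth is exactly $r_i$, by
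the genericity of $\varphi_i$. If $\alpha$ is a root of $G^0$, all these pull-backs are trivial.
In each case $\chi_\alpha$ has depth $r_\alpha$, measured with the valuation of $F$. It is ramified
by assumption, so $\Ar(\Ind\chi_\alpha)=[F_\alpha:F](1+r_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $\chi_\alpha$ is ramified and of finite order. So the $L$-factor of $\Ind\chi_\alpha$ is $1$, and
its $\gamma$-factor at $0$ has absolute value $q^{\Ar(\Ind\chi_\alpha)/2}$. By \eqref{eq:Ad} and Lemma
\ref{lem:conductor},
\[
 \lvert\gamma(0,\Ad\circ\phi_\theta,\psi)\rvert
 =\lvert\gamma_S\rvert\prod_{\alpha\in\Phi}\bigl(\lvert n_\alpha\rvert a_\alpha\bigr)^{1/2}.
\]
By Propositions \ref{prop:deep} and \ref{prop:tame} and Theorem \ref{thm:tori},
\[
 \deg(\pi_\theta)=\bigl\lvert[Y:Y^\sharp]\bigr\rvert^{-1/2}\,\frac{\dim\rho}{\#\cS}\,
 \lvert\gamma_S\rvert\prod_{\alpha\in\Phi}a_\alpha^{1/2}.
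\]
The quotient of the second expression by the first is $\delta(\tG)\dim\rho/\#S_{\phi_\theta}$.
\end{proof}

\begin{exa}
For the metaplectic double cover of $\Sp_{2r}$ we have $Y^\sharp=Y$. Moreover $n_\alpha=2$ for the
$2r$ long roots, and $n_\alpha=1$ otherwise. So $\delta(\tG)=\lvert2\rvert^{-r}$. This accounts for
the power of $\lvert2\rvert$ in the formula of \cite{ILM}.
\end{exa}

\begin{exa}\label{exa:E8}
Let $G$ be split of type $E_8$, and let $n=2$ and $Q(\alpha^\vee)=1$. Then $Y^\sharp=2Y$ and
$n_\alpha=2$ for all $\alpha$, so $\delta(\tG)=\lvert2\rvert^{-124}$.

Let $E=F(\sqrt{\Delta})$ be a quadratic extension. Eight orthogonal roots give a homomorphism
$\SL_2^8\to G$, and hence a maximal torus $S$ such that $\mathrm{Gal}(E/F)$ acts on $Y$ by $\pm1$.
We have $\cS\cong(\Z/2\Z)^8$ and $H^1(F,M)=Y\otimes F^\times/F^{\times2}$. The subgroup $C$ is the
image of $Y\otimes N_{E/F}E^\times$. Thus $C^\perp=Y\otimes\Delta\cong Y/2Y$, with the pairing
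\[
 \langle y\otimes\Delta,y'\otimes\Delta\rangle=(\Delta,-1)^{B(y,y')}.
\]
It follows that $\dim\rho=1$ if $-1$ is a norm from $E$, and $\dim\rho=16$ otherwise. Both cases
occur whenever $-1$ is not a square in $F$. Since $S_\phi$ is abelian in both, no choice of Haar
measure makes \eqref{eq:HII} true for these representations and parameters with ordinary
representations $\rho$.
\end{exa}

\end{document}
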